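\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\rKh}{\widetilde{\operatorname{Kh}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\begin{document}
\title[Short proofs for fibered positive links]{Short proofs for the Khovanov
and knot Floer homology of fibered positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cheng determined the Khovanov homology of a fibered positive link in
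homological grading two, and its knot Floer homology in the next-to-top
Alexander grading. We give shorter proofs of both results. For Khovanov
homology we write down an explicit isomorphism, which needs no skein
induction and treats the reduced and unreduced theories together, over any
commutative ring. It also determines all the torsion in homological grading
three. For knot Floer homology, a count of Kauffman states replaces the
decomposition of Seifert surfaces and the input from contact geometry.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An oriented link is \emph{positive} when some diagram of it has no negative
crossing. It is \emph{fibered} when its exterior fibers over the circle with
Seifert surfaces as fibers. Nonsplit closures of positive braids have both
properties, and Cheng and Hedden \cite{CH} showed that their next-to-top knot
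Floer homology counts prime factors. Cheng \cite{Cheng} proved this for every
fibered positive link and found the same count in Khovanov homology. Here we
reprove Cheng's theorems by more elementary means.

Let $L$ be a fibered positive link. We write $|L|$ for its number of
components, $p=p(L)$ for its number of nontrivial prime factors, and $\chi$
for the Euler characteristic of its fiber, and we put
\[
a=1-\chi,\qquad g=\tfrac12(|L|-\chi).
\]
Let $\ell=\ell(L)$ be the number of unordered divisions of $L$ into two
sublinks with linking number one. Throughout, $R$ is a commutative ring and
$T_2(R)=\{r\in R:2r=0\}$. The symbols $\{d\}$ and $[d]$ denote upward shifts
of the quantum and Maslov gradings.

\subsection{Khovanov homology}
For $R=\Z$ and $R=\F_2$, the next two statements are
\cite[Theorems~1.1 and~1.2]{Cheng}.

\begin{theorem}\label{thm:reduced}
If $L$ is a fibered positive link and $b$ is any marked point, then
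\[
\rKh^2(L,b;R)\cong R^{p}\{a+4\}.
\]
In particular, over $\Z$ or $\F_2$ this group has rank one exactly when $L$
is nontrivial and prime.
\end{theorem}

\begin{theorem}\label{thm:unreduced}
If $L$ is a fibered positive link, then $\ell\le p$ and
\[
\Kh^2(L;R)\cong R^{p}\{a+3\}\oplus
\bigl(R^{\ell}\oplus T_2(R)^{p-\ell}\bigr)\{a+5\}.
\]
The group in quantum grading $a+5$ is thus $\Z^\ell$ over $\Z$, and $\F_2^p$
over $\F_2$.
\end{theorem}

\subsection{Knot Floer homology}
We take knot Floer homology over $\F=\F_2$, with integer Maslov gradings.
The following is \cite[Theorems~1.4 and~1.6]{Cheng}.

\begin{theorem}\label{thm:floer}
If $L$ is a fibered positive link, then there is an integer $z\ge0$ with
\[
\HFK(L,g-1)\cong\F^{\,z}[0]\oplus\F^{\,p+|L|-1}[-1].
\]
\end{theorem}

\subsection{Khovanov torsion}
Cheng counted the cyclic summands of even order in $\Kh^3(L;\Z)$, leaving
their orders undetermined \cite[Theorem~5.2]{Cheng}. Because
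Theorem~\ref{thm:unreduced} holds over every $\Z/n$, it gives the whole
torsion subgroup.

\begin{corollary}\label{cor:torsion}
If $L$ is a fibered positive link, then $\rKh^3(L,b;\Z)$ is free, and the
torsion subgroup of $\Kh^3(L;\Z)$ is $(\Z/2)^{p-\ell}\{a+5\}$.
\end{corollary}

As in \cite[Theorem~1.8]{Cheng}, this combines with work of
Przytycki--Sazdanovi\'c \cite{PS} to give the semi-adequate case of
Shumakovitch's conjecture.

\begin{corollary}\label{cor:adequate}
If $K$ is a nontrivial semi-adequate knot, then $\Kh(K;\Z)$ has an element
of order two.
\end{corollary}

\subsection{Proof strategy}
In \cite{Cheng}, Theorem~\ref{thm:reduced} is proved by a skein induction.
The induction needs a chain-level calculation for the link with one crossing
changed, along with the results of \cite{KMMS,Man} in low homological
gradings. Further arguments produce a nonzero class, compare markings, and
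handle connected sums. Theorem~\ref{thm:unreduced} then uses Lee's spectral
sequence and the spanning tree model.

We solve the cocycle equations of the positive diagram instead. Resolving two
parallel crossings creates two circles $B,B'$. We multiply the corresponding
component of a cocycle by $X_B-X_{B'}$ and take its top coefficient. The
result is constant on each component of the interlacement graph, and these
constants classify the cocycle. The only Khovanov homology we need to know
beforehand is that of the unknot. Two parts of the argument have earlier
models. The passage to one crossing per bundle is the method used in grading
one by Sto\v{s}i\'c \cite{Stosic} and in \cite{KMMS,Man}. Our explicit
cocycles adapt the one in \cite[Lemma~4.5]{Cheng}, with simpler correction
terms, and our coefficient extends the functional used there.

For Theorem~\ref{thm:floer} we keep the skein induction of \cite{CH,Cheng}
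and change what goes into it. The longest step in \cite{Cheng} finds the top
group of the link with one crossing changed. It reduces the surfaces of
Feller--Lewark--Lobb \cite{FLL} to pretzel surfaces and applies the Murasugi
sum formula of \cite{CHS}. We need only a vanishing statement, and it follows
from a Reidemeister~II move or from a good choice of marked edge for Kauffman
states. Kauffman states were used for the top group of alternative links by
Ni \cite{Ni}. Our induction tracks a single cokernel, so no rank of a skein
map has to be found. The lower bound separates classes by their Alexander
multigradings, as in Binns--Dey \cite{BD} and \cite[Lemma~6.2]{Cheng}, but
finds the classes by a grading argument in the spirit of Hedden--Watson
\cite{HW}, with no open books.

\subsection*{Organization}
Section~\ref{sec:diagrams} contains three facts about diagrams. They come
from \cite{Cheng}, and we include proofs so that nothing below depends on
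that paper. Sections~\ref{sec:kh-review} and~\ref{sec:kh} prove
Theorem~\ref{thm:reduced}, and Section~\ref{sec:torsion} reads off
Theorem~\ref{thm:unreduced} and the corollaries.
Sections~\ref{sec:hfk-review}--\ref{sec:hfk} prove Theorem~\ref{thm:floer}.

\section{Diagrams of fibered positive links}\label{sec:diagrams}

All diagrams lie on $S^2$. Let $D$ be a positive diagram with $c$ crossings
and $s$ Seifert circles. Two crossings are \emph{parallel} if they join the
same two Seifert circles, and a \emph{bundle} is a class of parallel
crossings. The \emph{reduced Seifert graph} $T$ has the Seifert circles as
vertices and the bundles as edges.

The link is fibered exactly when $T$ is a tree, and the fiber is then the
surface given by Seifert's algorithm \cite{Cromwell},
\cite[proof of Corollary~1]{Sto05}. In that case
\[
a=c-s+1,\qquad g=\tfrac12(c-s+|L|),
\]
and a bundle with one crossing is nugatory and can be untwisted. Every
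fibered positive link therefore has a \emph{tree diagram}, by which we mean a
positive diagram in which $T$ is a tree and each bundle has at least two
crossings.

\subsection{Interlacement and prime factors}
Two bundles $e,f$ \emph{interlace} if some Seifert circle meets four of their
crossings in the cyclic order $e,f,e,f$. The \emph{interlacement graph} $\I$
has the bundles as vertices and the interlacing pairs as edges. It is
Stoimenow's intertwining graph \cite{Sto06}; see also \cite{DL}. We use
Ozawa's theorem that a nontrivial link with a connected prime positive
diagram is prime \cite[Theorem~1.4]{Ozawa}. Connected graphs are understood
to be nonempty.

\begin{lemma}\label{lem:prime}
A tree diagram is a connected sum of tree diagrams whose interlacement graphs
are the components of $\I$. Each of these represents a nontrivial prime link.
Hence $\I$ has $p$ components.
\end{lemma}

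\begin{proof}
Suppose a simple closed curve meets $D$ transversely in two points and has
crossings on both sides. Both points lie on one Seifert circle $u$. Every
bundle touches a circle other than $u$, so it lies on one side of the curve,
and bundles on opposite sides do not interlace. Thus the two summands are
tree diagrams, and $\I$ is the disjoint union of their interlacement graphs.
In particular, if $\I$ is connected then $D$ is prime. Its link is then
nontrivial because $a>0$, and prime by Ozawa's theorem.

By induction it remains to find such a curve when $\I$ has several
components. As $T$ is connected, some circle $u$ touches bundles from two
components, so the subgraph $\I_u$ spanned by the bundles at $u$ is
disconnected. Regard $u$ as a round circle, and take the convex hull of the
crossings of each bundle on it. Two hulls meet exactly when the bundles
interlace. The components of $\I_u$ therefore form a noncrossing partition of
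the crossings on $u$, and some block of it is a proper interval. Take the
bundles in this block and all bundles beyond them in $T$. Only two edges of
$D$, the arcs of $u$ at the ends of the interval, join their crossings to the
other crossings. Planar duality turns this two-edge cut into the required
curve.
\end{proof}

Only Lemma~\ref{lem:prime} is needed for Theorem~\ref{thm:reduced}. For the
other theorems, call a bundle a \emph{Hopf bundle} if it has exactly two
crossings and is isolated in $\I$.

\begin{lemma}\label{lem:hopf}
A tree diagram has exactly $\ell$ Hopf bundles.
\end{lemma}

\begin{proof}
Color two complementary sublinks red and blue. Their linking number is one
exactly when there are two crossings $x,x'$ of mixed color. A Seifert circle
changes color precisely at mixed crossings, and does so an even number of
times. So $x,x'$ lie in one bundle $e=uv$, and all circles other than $u,v$
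are monochromatic. The arcs of $u$ and $v$ from $x$ to $x'$ have opposite
colors, as do the arcs from $x'$ to $x$. A third crossing of $e$ would
therefore be mixed, and so would some crossing of any bundle interlacing $e$.
Hence $e$ is a Hopf bundle.

Conversely, given a Hopf bundle, color these four arcs as above. Every
remaining branch of $T$ is attached to a single arc; give it the color of
that arc. This colors the components of $L$ with $x,x'$ as the only mixed
crossings. Since $D$ is connected, the mixed crossings determine the coloring
up to exchange of colors.
\end{proof}

\subsection{A smoothing that stays prime}

\begin{lemma}\label{lem:leaf}
Let $D$ be a tree diagram with $\I$ connected and $c\ge3$. Some bundle $e$ at
a leaf of $T$ contains a crossing $x_0$ with the following property.
Smoothing $x_0$, and removing the remaining kink if $|e|=2$, gives a tree
diagram with connected interlacement graph.
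\end{lemma}

\begin{proof}
If there is only one bundle, any crossing will do. Otherwise let $e$ be an
end vertex of a spanning tree of $\I$, so that $\I-e$ is connected. Bundles
on opposite sides of $e$ in $T$ share no circle. Hence all other bundles lie
on one side, and $e$ ends at a leaf of $T$. If $|e|=2$, the new interlacement
graph is $\I-e$. If $|e|\ge3$, pick two crossings of $e$ that exhibit an
interlacing with another bundle, and let $x_0$ be any other crossing of $e$.
\end{proof}

\section{A review of Khovanov homology}\label{sec:kh-review}

\subsection{One complex for both theories}
We describe the complex of \cite{Kho,BN} for a positive diagram $D$ with a
marked point. For the unreduced theory let $\Lambda=R[X]/(X^2)$, with $1$ and
$X$ in degrees $1$ and $-1$. For the reduced theory let $\Lambda=R$, in
degree zero, and put $X=0$.

For a set $S$ of crossings, let $D_S$ be the resolution that uses the
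unoriented smoothing on $S$ and the oriented smoothing elsewhere. Put
\[
V_S=\Lambda[X_C: C\text{ an unmarked circle of }D_S]\big/(X_C^2),
\]
and let $X_C=X$ for the marked circle. If $D_S$ has $n$ circles, the product
of $m\in\Lambda$ with $k$ distinct unmarked variables has homological grading
$|S|$ and quantum grading
\begin{equation}\label{eq:grading}
c+|S|+(n-1)-2k+\deg m.
\end{equation}
A merge $\mu$ of two circles $C,C'$ identifies $X_C$ with $X_{C'}$. The split
$\Delta$ in the other direction is given by
\begin{equation}\label{eq:split}
\Delta\mu(f)=(X_C+X_{C'})f,\qquad\text{so that}\qquad
f\,\Delta(h)=\Delta\bigl(\mu(f)h\bigr).
\end{equation}
An $i$-cochain is an alternating function $\varphi$ of $i$ distinct
crossings, with $\varphi(x_1,\dots,x_i)\in V_{\{x_1,\dots,x_i\}}$. Its
differential is
\[
d\varphi(x_0,\dots,x_i)=\sum_k(-1)^k\,
\partial_{x_k}\varphi(x_0,\dots,\widehat{x_k},\dots,x_i),
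\]
where $\partial_x$ is the merge or split at $x$. We write $H^*(D;\Lambda)$
for the cohomology, which is $\Kh^*(L;R)$ or $\rKh^*(L,b;R)$.

Let $\tr\colon V_S\to\Lambda$ be the coefficient of the product of all the
unmarked variables.

\begin{lemma}\label{lem:algebra}
A split into circles $C,C'$ is injective, and its image is the annihilator of
$X_C-X_{C'}$. Moreover $\tr\Delta(h)=\tr h$ and
$\tr\mu(f)=\tr\bigl((X_C+X_{C'})f\bigr)$.
\end{lemma}

\begin{proof}
We may assume that $C$ is unmarked. Write elements of the larger ring as
$h_0+h_1X_C$, where $h_0,h_1$ do not involve $X_C$. Then
$\Delta(h)=X_{C'}h+hX_C$, and
\[
(X_C-X_{C'})(h_0+h_1X_C)=-X_{C'}h_0+(h_0-X_{C'}h_1)X_C
\]
vanishes exactly when $h_0=X_{C'}h_1$. This proves the claims about $\Delta$,
and the last claim follows from \eqref{eq:split}.
\end{proof}

\subsection{The cocycle equations}
Now let $D$ be a tree diagram. The two circles of a bundle cobound an
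annulus, and the crossings of the bundle cut it into sectors. In particular
they occur in the same cyclic order on the two oriented circles. For parallel
crossings $x,x'$, let $B(x,x')$ be the circle formed by the two oriented arcs
from $x$ to $x'$. In $D_{\{x,x'\}}$ the two Seifert circles are replaced by
$B(x,x')$ and $B(x',x)$. If $x,x',x''$ are parallel and in cyclic order, then
in $D_{\{x,x',x''\}}$ they are replaced by $B(x,x')$, $B(x',x'')$, and
$B(x'',x)$.

If $S$ contains no parallel pair, it is a forest in $T$, and the circles of
$D_S$ correspond to the components of this forest. Thus $V_S$ depends only on
the bundles met by $S$, and all edge maps into $V_S$ are merges. Under this
identification, for parallel $x,x'$ the splits from $V_{\{x\}}$ and
$V_{\{x'\}}$ to $V_{\{x,x'\}}$ are the same map. So are the splits from
$V_{\{x,y\}}$ and $V_{\{x',y\}}$ to $V_{\{x,x',y\}}$, for $y$ in another
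bundle.

A $2$-cochain $\varphi$ is therefore a cocycle exactly when
\begin{align}
\Delta\varphi(x,x')+\Delta\varphi(x',x'')+\Delta\varphi(x'',x)&=0,
\label{eq:one}\\
\mu\varphi(x,x')&=\Delta\bigl(\varphi(x,y)-\varphi(x',y)\bigr),
\label{eq:two}\\
\mu\varphi(x,y)+\mu\varphi(y,z)+\mu\varphi(z,x)&=0,\label{eq:three}
\end{align}
whenever $x,x',x''$ are parallel and $x,y,z$ lie in different bundles. The
split in \eqref{eq:two} is the one that separates $B(x,x')$ from $B(x',x)$.

\section{Khovanov homology in grading two}\label{sec:kh}

Let $\varphi$ be a $2$-cocycle of a tree diagram. For parallel crossings
$x,x'$, define
\[
\zeta(x,x')=\bigl(X_{B(x,x')}-X_{B(x',x)}\bigr)\varphi(x,x'),
\qquad \lambda(x,x')=\tr\zeta(x,x')\in\Lambda.
\]
Both are symmetric in $x,x'$. Both vanish if $\varphi$ is a coboundary, since
$\varphi(x,x')$ then lies in the image of the split. For a component $Y$ of
$\I$, put
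\[
\Lambda_Y=\begin{cases}
\Lambda,&\text{if $Y$ is a Hopf bundle},\\
\{m\in\Lambda:2Xm=0\},&\text{otherwise}.
\end{cases}
\]
In the reduced theory $\Lambda_Y=R$ in both cases.

\begin{theorem}\label{thm:iso}
The value $\lambda(x,x')$ depends only on the component of $\I$ that contains
the bundle of $x,x'$. These values give a graded isomorphism
\[
\lambda\colon H^2(D;\Lambda)\longrightarrow\bigoplus_Y\Lambda_Y\{a+4\}.
\]
\end{theorem}

\begin{proof}
When a parallel pair $x,x'$ is under discussion, we abbreviate $B=B(x,x')$,
$B'=B(x',x)$, and $\zeta=\zeta(x,x')$.

\step{Step 1: $\lambda$ is constant on components.}
Let $x,x',x''$ be parallel and in cyclic order, and put $P=B(x,x')$,
$Q=B(x',x'')$, and $W=B(x'',x)$. Multiply \eqref{eq:one} by $X_P-X_Q$. This
kills the third term, whose split separates $P$ from $Q$, and leaves
\begin{equation}\label{eq:zeta}
\Delta\zeta(x,x')=\Delta\zeta(x',x'').
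\end{equation}
Taking traces gives $\lambda(x,x')=\lambda(x',x'')$. So $\lambda$ has a
single value $\lambda_e$ on each bundle $e$.

Next let $x,x'\in e$ and $y,y'\in f$ occur in the cyclic order $x,y,x',y'$ on
a common circle, and let $w$ be the other circle of $f$. In $D_{\{x,x'\}}$
the crossing $y$ joins $w$ to $B$, and $y'$ joins $w$ to $B'$. With
$t=\tr\varphi$, the traces of \eqref{eq:two} for $y$ and $y'$ are
\begin{align*}
\tr\bigl((X_w+X_B)\varphi(x,x')\bigr)&=t(x,y)-t(x',y),\\
\tr\bigl((X_w+X_{B'})\varphi(x,x')\bigr)&=t(x,y')-t(x',y').
\end{align*}
Subtracting, and using that $t$ is alternating, we get
\[
\lambda_e=t(x,y)+t(y,x')+t(x',y')+t(y',x).
\]
The right side is unchanged by a cyclic shift of $x,y,x',y'$. Hence
$\lambda_e=\lambda_f$.

\step{Step 2: $\lambda$ determines $\zeta$ and takes values in $\Lambda_Y$.}
Fix $x,x'\in e$. Since the variables square to zero, $(X_B+X_{B'})\zeta=0$.
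Let $y\notin e$ join the circles $C,C'$ of $D_{\{x,x'\}}$. Multiplying
\eqref{eq:two} by $X_B-X_{B'}$ gives $\mu\zeta=0$, so
$(X_C+X_{C'})\zeta=0$ by \eqref{eq:split}. These pairs $C,C'$, together with
$B,B'$, connect all the circles to the marked one. Therefore
\begin{equation}\label{eq:signs}
X_C\zeta=\pm X\zeta\qquad\text{for every circle $C$ of $D_{\{x,x'\}}$}.
\end{equation}
The monomial that omits a set $J$ of unmarked variables has coefficient
\[
\tr\Bigl(\zeta\prod_{C\in J}X_C\Bigr)=\pm X^{|J|}\lambda_e
\]
in $\zeta$. So $\lambda_e=0$ implies $\zeta=0$.

Suppose that $e$ is not a Hopf bundle. We claim that $X_B\zeta=X_{B'}\zeta$
for a suitable pair $x,x'$. If $e$ has a third crossing, multiply
\eqref{eq:zeta} by $X_P-X_W$. This kills the right side, and the claim
follows because $\Delta$ is injective. If $e$ interlaces $f$, then
$X_B\zeta=-X_w\zeta=X_{B'}\zeta$ in the notation of Step~1. As also
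$X_B\zeta=-X_{B'}\zeta$, we get $2X_B\zeta=0$, and \eqref{eq:signs} gives
$2X\lambda_e=0$.

\step{Step 3: Injectivity.}
Suppose that every $\lambda_e$ is zero. By Step~2 and
Lemma~\ref{lem:algebra}, $\varphi(x,x')$ lies in the image of $\Delta$ for
every parallel pair. Choose a crossing $x_e$ in each bundle. Define a
$1$-cochain by $\psi(x_e)=0$ and $\Delta\psi(x)=\varphi(x_e,x)$ for the other
$x\in e$. After subtracting $d\psi$, we have $\varphi(x_e,x)=0$. Splits are
injective, so \eqref{eq:one} shows that $\varphi$ vanishes on all parallel
pairs. Then \eqref{eq:two} shows that $\varphi(x,y)$ depends only on the
bundles of $x$ and $y$.

Smoothing all crossings other than the $x_e$ gives a positive diagram whose
Seifert surface is a disk. The restriction of $\varphi$ is a $2$-cocycle of
this unknot diagram, so it equals $d\psi_0$ for some $\psi_0$. Extend
$\psi_0$ to be constant on each bundle. Then $\varphi=d\psi_0$ on $D$.

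\step{Step 4: Surjectivity.}
First let elements $m_e\in\Lambda$ be given, constant on the components of
$\I$, with $2Xm_e=0$ for every $e$. This is the only case in the reduced
theory.

Cut the marked Seifert circle at the marked point. Moving outward along $T$,
cut each new circle just before the first crossing of the bundle through
which it was reached. The crossings on each circle are now linearly ordered,
and the two orders on a bundle agree. For parallel $x<x'$, the circle
$B(x,x')$ is unmarked, and a crossing $y$ of another bundle touches it
exactly when $x<y<x'$ on a common circle.

For a set $\W$ of circles that includes the marked one, put
\[
\Pi_\W=\prod_{C\in\W}X_C,\qquad
\Omega_\W=\sum_{C\in\W}\ \prod_{C'\in\W-C}X_{C'}.
\]
Note that $2m_e\Pi_\W=0$. Consider a merge or split that turns $\W$ into
$\W'$. If it splits a member of $\W$, or merges a member with a nonmember, it
sends $\Omega_\W$ to $\Omega_{\W'}$. If it merges two members, it sends
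$\Omega_\W$ to $2\Pi_{\W'}$, and so kills $m_e\Omega_\W$. We write $\Omega$
when $\W$ consists of all circles of the resolution, and $\Omega_{\ne B}$
when it omits only $B$.

Let $\langle E\rangle$ be $1$ if the statement $E$ holds and $0$ otherwise.
Define an alternating cochain by
\begin{align*}
\varphi(x,x')&=m_e\,\Omega_{\ne B(x,x')}&&\text{for $x<x'$ in $e$},\\
\varphi(x,y)&=m_e\langle x<y\rangle\,\Omega&&\text{for $x\in e$, $y\in f$,
if $e$ begins before $f$ on a common circle},
\end{align*}
and by $\varphi(x,y)=0$ if the two bundles share no circle.

Each term of \eqref{eq:three} vanishes. For \eqref{eq:one}, take
$x<x'<x''$, let $P,Q$ be as in Step~1, and let $\W$ consist of the other
circles. The left side is
\[
m_e\bigl((X_Q\Omega_\W+\Pi_\W)+(X_P\Omega_\W+\Pi_\W)
-(X_P+X_Q)\Omega_\W\bigr)=2m_e\Pi_\W=0.
\]
For \eqref{eq:two}, take $x<x'$ in $e$ and $y\in f$. Both sides vanish if
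$e,f$ share no circle. Otherwise the left side is
$m_e\langle x<y<x'\rangle\Omega$. The right side is the same if $e$ begins
first, and is $m_f\langle x<y<x'\rangle\Omega$ if $f$ begins first. In the
latter case, $x<y<x'$ forces $e$ and $f$ to interlace, so $m_e=m_f$. Thus
$\varphi$ is a cocycle. Since $\tr(X_B\Omega_{\ne B})=1$ and
$\tr(X_{B'}\Omega_{\ne B})=0$, it has $\lambda_e=m_e$.

It remains to realize an arbitrary $m\in\Lambda$ on a Hopf bundle
$e=\{x,x'\}$, with zero on the other bundles. All crossings of a bundle
$f\ne e$ join the same two circles $C_f,C_f'$ of $D_{\{x,x'\}}$. Put
\[
\varphi(x,x')=m\prod_{f\ne e}\bigl(X_{C_f}-X_{C_f'}\bigr),
\]
and let $\varphi$ vanish on all other pairs. Every merge kills this product,
so $\varphi$ is a cocycle. The pairs $C_f,C_f'$ and $B,B'$ are the edges of a
tree on the circles of $D_{\{x,x'\}}$. Just one term in the expansion of
$\zeta$ contains every unmarked variable: it takes from each edge the
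endpoint farther from the marked circle. Hence $\lambda_e=\pm m$.

Finally, $\lambda$ is homogeneous. The element $m\Omega_{\ne B}$ contains
$m$ times a product of $s-2$ unmarked variables, in a resolution with $s$
circles. By \eqref{eq:grading} its quantum grading is
$c-s+5+\deg m=a+4+\deg m$, which gives the stated shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Apply Theorem~\ref{thm:iso} with $\Lambda=R$ to a tree diagram of $L$, marked
on the component containing $b$. There are $p$ summands by
Lemma~\ref{lem:prime}.
\end{proof}

\section{Unreduced homology and torsion}\label{sec:torsion}

\begin{proof}[Proof of Theorem~\ref{thm:unreduced}]
Apply Theorem~\ref{thm:iso} with $\Lambda=R[X]/(X^2)$. By
Lemmas~\ref{lem:prime} and~\ref{lem:hopf}, there are $\ell$ components with
$\Lambda_Y=R\{-1\}\oplus R\{1\}$, and $p-\ell$ components with
$\Lambda_Y=R\{-1\}\oplus T_2(R)\{1\}$.
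\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
Count orders in the universal coefficient sequence
\[
0\longrightarrow\Kh^{2,j}(L;\Z)\otimes\Z/n\longrightarrow\Kh^{2,j}(L;\Z/n)
\longrightarrow\Tor\bigl(\Kh^{3,j}(L;\Z),\Z/n\bigr)\longrightarrow0.
\]
By Theorem~\ref{thm:unreduced}, the subgroup of $\Kh^{3,j}(L;\Z)$ killed by
$n$ has order $\gcd(2,n)^{p-\ell}$ for $j=a+5$, and is trivial for other $j$.
As this holds for all $n$, the torsion subgroup is as stated. The same count
with Theorem~\ref{thm:reduced} shows that the reduced group has no torsion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adequate}]
We follow the deduction in \cite{Cheng}. Mirroring preserves the existence of
$2$-torsion, so we may assume that $K$ has a diagram whose all-$0$ state graph
has no loops. If such a graph has a cycle of length at least three, then
$\Kh(K;\Z)$ has $2$-torsion by
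\cite[Equation~(1.1) and Proposition~4.8]{PS}. Otherwise the graph is a tree
with multiple edges. It is bipartite, so the state surface is orientable and
the all-$0$ resolution is the oriented one. The diagram is thus positive, and
$K$ is fibered. Corollary~\ref{cor:torsion} applies with $p\ge1$ and
$\ell=0$.
\end{proof}

\section{A review of knot Floer homology}\label{sec:hfk-review}

We list the standard properties of knot Floer homology \cite{OSknot,Ras}
that we need. Write $\HFK_M(L,A)$ for the group in Maslov grading $M$ and
Alexander grading $A$, normalized as in \cite{OSlink}, and put
$V=\F[0]\oplus\F[-1]$.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H:basic}
We have $\HFK_M(L,A)\cong\HFK_{M-2A}(L,-A)$ and
$\HFK(L_1\#L_2)\cong\HFK(L_1)\otimes\HFK(L_2)$. The graded Euler
characteristic is $\pm(t^{1/2}-t^{-1/2})^{|L|-1}\Delta_L(t)$
\cite{OSknot,OSlink}.

\item\label{H:diff}
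The space $\HFK(L)$ carries a differential $\partial$ that lowers $M$ by one
and strictly lowers $A$. The resulting filtered complex $C(L)$ is an
invariant of $L$, and its homology is $V^{\otimes(|L|-1)}$ \cite{OSknot}. In
particular, $\dim H_0=1$ and $\dim H_{-1}=|L|-1$.

\item\label{H:skein}
For an oriented skein triple $(L_+,L_-,L_0)$, put $Q=C(L_0)$ if
$|L_0|>|L_+|$, and $Q=C(L_0)\otimes J$ otherwise. Here $J$ has zero
differential and four generators, in bigradings $(M,A)=(0,1)$, $(-1,0)$,
$(-1,0)$, $(-2,-1)$. There is a filtered chain map $h\colon Q\to C(L_+)$
preserving $M$, whose associated graded map $h_A$ lies in an exact sequence
\[
\HFK_{M+1}(L_-,A)\to Q_M(A)\xrightarrow{h_A}\HFK_M(L_+,A)
\to\bigoplus_{M'\le M}\HFK_{M'}(L_-,A).
\]
See \cite[Proposition~8.1, Theorem~8.2, and Sections~9--10]{OSknot}; this
formulation is recalled in \cite[Section~3]{CH}.

\item\label{H:multi}
The Alexander grading refines to a multigrading $(A_1,\dots,A_{|L|})$ with
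$A=\sum A_i$. If $|L|\ge2$, then for each component $L_i$ there is a
differential on $\HFK(L)$ that lowers $M$ by one and preserves $A_j$ for
$j\ne i$. Its homology is $\HFK(L-L_i)\otimes V$, up to an overall shift of
the $A_j$, with $V$ in multigrading zero
\cite[Theorem~1.1 and Proposition~7.1]{OSlink}.
\end{enumerate}

Finally, let $D$ be a connected diagram with a marked edge, and call the two
faces along that edge marked. A \emph{Kauffman state} chooses a corner at each
crossing, so that every unmarked face contains one chosen corner and the
marked faces contain none. Call the corner between the outgoing edges
\emph{north}, the corner between the incoming edges \emph{south}, and the
other two \emph{sides}. Sides have weight $1$. At a positive crossing, north
and south have weights
\[
\nu=t^{1/2},\qquad\sigma=q^{-1}t^{-1/2},
\]
and at a negative crossing they have weights $\nu^{-1}$ and $\sigma^{-1}$.
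The weight of a state is the product of the weights of its corners. Let
$Z(D)$ be the sum of the weights of all states, and let
$P(L)=\sum q^Mt^A\dim\HFK_M(L,A)$.

\begin{enumerate}[label=(H\arabic*),leftmargin=*,start=5]
\item\label{H:states}
For a knot, $P(L)\le Z(D)$ coefficientwise, because the states generate a
complex computing $\HFK(L)$ \cite[Theorem~1.2]{OSalt}. Exchanging north and
south amounts to reversing the knot, which does not change $P(L)$.
\end{enumerate}

We also use Kauffman's correspondence between states and trails
\cite{Kauffman}. If each crossing is smoothed so that the chosen corner is
joined to the opposite corner, the result is a single circle.

\section{Kauffman states and the crossing change}\label{sec:states}

\subsection{The support of a positive link}
We first extend \ref{H:states} to links. The method, induction on the number
of components, is the one used for alternating links in
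\cite[Section~4]{OSalt}.

\begin{lemma}\label{lem:links}
Let $D$ be a connected marked diagram of $L$ with at most one negative
crossing. Then $P(L)\le(\nu+\sigma)^{|L|-1}Z(D)$ coefficientwise.
\end{lemma}

\begin{proof}
For knots this is \ref{H:states}. If $|L|\ge2$, some two components cross,
and they do so at least twice. Choose a positive crossing $y$ between them.
Form $D'$ by replacing $y$ with two consecutive positive crossings of the same
strands, and form $D''$ by smoothing $y$. As $y$ is not nugatory, both are
connected. Their links $L',L''$ have $|L|-1$ components, and $(L',L'',L)$ is a
skein triple. By \ref{H:skein},
\[
P(L)\le P(L')+q^{-1}P(L'').
\]

Write $Z(D)=\nu Z_N+\sigma Z_S+Z_0$ according to whether the corner at $y$ is
north, south, or a side. Smoothing $y$ joins its north and south faces. These
are distinct, and they are not both marked since they have the same
checkerboard color. Hence $Z(D'')=Z_N+Z_S$. In $D'$ the new bigon contains
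either the north corner of the first new crossing or the south corner of the
second, so
\[
Z(D')=\nu(\nu Z_N+Z_0)+\sigma(\sigma Z_S+Z_0).
\]
Since $q^{-1}=\nu\sigma$, we get $Z(D')+q^{-1}Z(D'')=(\nu+\sigma)Z(D)$. The
lemma follows by induction on $|L|$.
\end{proof}

The single circle of a state differs from the Seifert resolution exactly at
the crossings where a side is chosen. Changing one smoothing changes the
number of circles by one. So the number $n$ of sides in a state satisfies
\begin{equation}\label{eq:sides}
n\ge s-1.
\end{equation}
If equality holds, then each of these changes is a merge, and no two of them
occur at parallel crossings.

\begin{proposition}\label{prop:support}
Let $L$ have a connected positive diagram, and put $g=\frac12(c-s+|L|)$. Then
$\HFK_M(L,A)=0$ unless $A-g\le M\le0$. If $L$ is fibered, then
$\HFK(L,g)\cong\F[0]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:links}, each monomial $q^Mt^A$ of $P(L)$ is a product of
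$c-n+|L|-1$ factors $\nu$ and $\sigma$, for some state with $n$ sides. Each
factor contributes $\frac12$ to $A-M$ and at most $0$ to $M$. Now
\eqref{eq:sides} gives $A-M\le g$.

In particular $\HFK(L,g)$ lies in Maslov grading zero, and its dimension is
the absolute value of its Euler characteristic. For a fibered link $\Delta_L$
is monic of span $a=2g-|L|+1$, so this dimension is one by \ref{H:basic}.
\end{proof}

\subsection{Changing a crossing at a leaf}

\begin{proposition}\label{prop:change}
Let $D$ be a tree diagram of $L_+$, and put $g=g(L_+)$. Let $e$ be a bundle at
a leaf of $T$ that is not a Hopf bundle, and form $L_-$ by changing a crossing
$x_0\in e$. If $\HFK_M(L_-,A)\ne0$, then $A-M\le g$, and equality is possible
only for $M\le-2$.
\end{proposition}

\begin{proof}
Write $e=uv$ with $v$ the leaf, and list its crossings as
$x_0,\dots,x_{k-1}$ in the order along $v$. The side of $v$ away from $u$ is
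a face of $D$ with these $k$ vertices.

Suppose that $k=2$. This face is a bigon whose crossings now have opposite
signs, so a Reidemeister~II move removes it. We obtain a positive diagram of
$L_-$ with $c-2$ crossings. It still has $s$ Seifert circles: in place of $u$
and $v$, the two arcs of $u$ between $x_0$ and $x_1$ close up separately. It
is connected, because some bundle interlaces $e$ and so touches both arcs.
Proposition~\ref{prop:support} gives $A-M\le g-1$.

Suppose that $k\ge3$. Let $F_i$ be the face on the $u$-side of the edge of $v$
from $x_i$ to $x_{i+1}$, with indices modulo $k$. It contains the north corner
of $x_i$ and the south corner of $x_{i+1}$. Mark the edge of $v$ from
$x_{k-1}$ to $x_0$, so that $F_{k-1}$ is marked and no state chooses south at
$x_0$. By Lemma~\ref{lem:links}, the monomial $q^Mt^A$ is the weight of a
state times $|L_-|-1$ factors $\nu$ or $\sigma$. Let the state have $n$ sides.

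If it chooses north at $x_0$, that corner has weight $\nu^{-1}$, and
\[
A-M=\tfrac12(c-n+|L_-|-1)-1\le g-1.
\]
If it chooses a side at $x_0$, then $A-M=\frac12(c-n+|L_-|-1)\le g$, with
equality only when $n=s-1$. In that case none of $x_1,\dots,x_{k-1}$ has a
side chosen. Since $F_{k-1}$ is marked, $x_{k-1}$ takes its south corner,
which occupies $F_{k-2}$. Then $x_{k-2}$ must take its south corner, and so on
down to $x_1$. These $k-1$ corners give $M\le-(k-1)\le-2$.
\end{proof}

\section{The knot Floer calculation}\label{sec:hfk}

By Proposition~\ref{prop:support}, the group $\HFK(L,g-1)$ lies in Maslov
gradings $0$ and $-1$. We bound the dimension in grading $-1$ from both sides.

\begin{lemma}\label{lem:lower}
If $L$ is a nontrivial fibered positive link, then
$\dim\HFK_{-1}(L,g-1)\ge|L|$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:support} and symmetry, every nonzero group has
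$A\ge-g$ and $M\ge A-g\ge-2g$. The group with $A=-g$ is spanned by one class
$\beta$, of Maslov grading $-2g$. For each $i$, let $E_i\subset\HFK(L)$ be the
summand on which $A_j=A_j(\beta)$ for all $j\ne i$. Give it the differential
of \ref{H:multi}, or that of \ref{H:diff} if $L$ is a knot.

We claim that $E_i$ is nonzero in Maslov grading $1-2g$. Otherwise its
homology would be nonzero in grading $-2g$ and zero in both adjacent gradings.
This is impossible for a tensor product with $V$. It is also impossible for a
knot, where the homology is $\F[0]$ and $g>0$.

Choose a nonzero multihomogeneous class $\gamma_i\in E_i$ with $M=1-2g$. Its
Alexander grading satisfies $-g<A\le M+g=1-g$. So its multigrading is that of
$\beta$ with $A_i$ increased by one. The $\gamma_i$ are therefore linearly
independent in $\HFK_{1-2g}(L,1-g)\cong\HFK_{-1}(L,g-1)$.
\end{proof}

\begin{lemma}\label{lem:upper}
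If $L$ has a tree diagram with connected interlacement graph, then
$\dim\HFK_{-1}(L,g-1)\le|L|$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:support}, a chain of Maslov grading $M$ in $C(L)$ has
no component above Alexander grading $g+M$. Call its component in grading
$g+M$ its \emph{top part}, and put
\[
N_M(L)=\HFK_M(L,g+M)\big/\{\text{top parts of cycles}\}.
\]

\step{Step 1: $N_0(L)=0$ and $\dim N_{-1}(L)\le1$.}
We induct on $c$. If $c=2$, then $L$ is the positive Hopf link, with $g=1$ and
$P(L)=t+2q^{-1}+q^{-2}t^{-1}$. Every homogeneous chain is its own top part,
and \ref{H:diff} supplies nonzero cycles in Maslov gradings $0$ and $-1$. This
proves the claim in this case.

If $c\ge3$, form the skein triple with $L_+=L$ at the crossing given by
Lemma~\ref{lem:leaf}. The inductive hypothesis applies to $L_0$. There is no
Hopf bundle, since $\I$ is connected and $c\ge3$. Thus
Proposition~\ref{prop:change} and \ref{H:skein} show that
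\begin{equation}\label{eq:onto}
h_A\colon Q_M(g+M)\longrightarrow\HFK_M(L,g+M)
\quad\text{is onto for }M=0,-1.
\end{equation}
If $|L_0|>|L|$, then $g(L_0)=g$ and $Q=C(L_0)$. Otherwise $g(L_0)=g-1$, and
$Q$ is a direct sum of four shifted copies of $C(L_0)$. In both cases $Q$ is
supported in $A-g\le M\le0$, so we can define $N_M(Q)$ in the same way. We
have $N_0(Q)=N_0(L_0)$, while $N_{-1}(Q)$ is $N_{-1}(L_0)$ in the first case
and $N_{-1}(L_0)\oplus N_0(L_0)^2$ in the second. By induction, $N_0(Q)=0$ and
$\dim N_{-1}(Q)\le1$.

Since $h$ is a filtered chain map, $h_A$ takes top parts of cycles to top
parts of cycles. By \eqref{eq:onto} it induces surjections $N_M(Q)\to N_M(L)$
for $M=0,-1$. This completes the induction.

\step{Step 2: Counting cycles.}
As $N_0(L)=0$, every chain of Maslov grading zero is a cycle plus a chain in
Alexander gradings at most $g-1$. Its boundary lies in Alexander gradings at
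most $g-2$, and so has zero top part. The top parts of cycles of Maslov
grading $-1$ therefore form a quotient of $H_{-1}(C(L))$, which has dimension
$|L|-1$. Adding $\dim N_{-1}(L)\le1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floer}]
It remains to show that $\dim\HFK_{-1}(L,g-1)=p+|L|-1$. Both sides vanish for
the unknot. If $L$ has a tree diagram with $\I$ connected, then $p=1$, and the
equality is Lemmas~\ref{lem:lower} and~\ref{lem:upper}. By
Lemma~\ref{lem:prime}, every other fibered positive link is a connected sum of
such links. The right side is additive under connected sum. So is the left
side, by the tensor product formula in \ref{H:basic}, because each summand has
top group $\F[0]$.
\end{proof}

\end{document}
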